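# A short proof of Oller's theorems on isogeny Selmer groups of $y^2=xf(x)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oller proved that the Selmer group of a natural self-dual isogeny attached to $y^2=xf(x)$ has average size at most 6. We give a short proof. One identity between trace forms produces both the rational and the integral orbits. The orbits are then counted directly, with one inequality controlling the cusp. We also give short proofs of Oller's two other theorems.

## 1. Introduction

Fix $n\ge2$, and put $N=2n$ and $D=N(N+1)/2$. Let $B$ be the variety of polynomials $f=x^N+a_1x^{N-1}+\dots+a_N$ with $xf$ separable. Let $J$ be the Jacobian of $C:y^2=xf(x)$. Let $M\subset J[2]$ be generated by $(0,0)-\infty$, and let $M^\perp$ be its annihilator under the Weil pairing. With $A=J/M$ and $A^\vee=J/M^\perp$, multiplication by 2 factors as
$$J\xrightarrow{\phi_M}A\xrightarrow{\phi}A^\vee\xrightarrow{\phi_M^\vee}J.$$
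Put $\psi=\phi\phi_M$ and $\psi^\vee=\phi_M^\vee\phi$. Write $\delta_\lambda$ for the Kummer map of an isogeny $\lambda$.

Let $\mathcal F(X)$ be the set of $f\in B(\mathbb Q)$ with integer coefficients $|a_i|<X^i$, and let $\operatorname{Avg}$ denote the mean over this set. Oller's height parameter is $X^{1/2}$, which does not affect the statements. Implied constants may depend on $n$ and $\kappa$.

**Theorem 1 (main theorem).** We have
$$\limsup_{X\to\infty}\operatorname{Avg}\#\mathrm{Sel}_\phi A\le6.$$
More precisely, let $\nu(f)$ be the number of elements of $\mathrm{Sel}_\phi A$ outside $\delta_\phi(A^\vee[\phi_M^\vee])$, a subgroup of order at most 2. Then $\limsup\operatorname{Avg}\nu\le4$. The same holds if finitely many congruence conditions are imposed on $f$.

**Theorem 2.** For real $\kappa\ge0$, as $X\to\infty$,
$$\operatorname{Avg}(\#\mathrm{Sel}_{\phi_M}J)^\kappa\asymp1,\qquad \operatorname{Avg}(\#\mathrm{Sel}_{\phi_M^\vee}A^\vee)^\kappa\asymp(\log X)^{2^\kappa-1},$$
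$$\operatorname{Avg}(\#\mathrm{Sel}_{\psi^\vee}A)^\kappa\gg(\log X)^{2^\kappa-1}.$$

**Theorem 3.** $\operatorname{Avg}\#\mathrm{Sel}_{\psi^\vee}A\ll\log X$.

**Previous proofs.** These theorems are due to Oller [Ol, Theorems 1.1–1.3 and §4.3], and I know of no other proofs. For Theorem 1 he classifies the rational and integral orbits of a Vinberg representation of type $B_{2n}$. He constructs rational orbits from pencils of quadrics, and integral orbits from fractional ideals and Jordan decompositions, building on Bhargava–Gross [BG]. He then passes to a second representation and quotes the counting theorems of Shankar–Wang [SW] and Laga [Lag]. (See [BSW] for a recent axiomatic treatment of such counts.) His proof of Theorem 2 uses Néron models and the theory of Koymans–Smith [KS]. His proof of Theorem 3 counts orbits in a third representation, of type $C_{2n}$, with an inductive cusp analysis.

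**What is new** is the proofs.

- The orbit construction is reduced to identity (1) below, which is the Chinese remainder theorem applied twice. Cancelling a summand over the field gives rational orbits. Cancelling it over $\mathbb Z_p$ gives integral ones.
- The count is proved rather than quoted. Lemma 9 bounds the whole cusp without induction or subdivision, and Fatou's lemma does the rest.
- Theorem 2 is reduced to Weil's bound and an elementary sieve. Theorem 3 follows from the count already made for Theorem 1.

Sections 2–4 are the complete proof of Theorem 1. They quote only classical results, stated where they are used.

**Borrowed ideas.** The representation and its reducible orbits come from [SW]. Its use for $\phi$, and the lift through $\psi$, come from [Ol]. Points with large $x$-coordinate are discarded as in [BG]. Lemma 4 is a standard Witt group argument (compare [BT]). The count is an adelic form of the averaging method of Bhargava–Shankar [BS] (compare [Po]).

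## 2. An identity between trace forms

Let $K$ be a field of characteristic 0. A *pair* is a finite-dimensional $K$-vector space with a nondegenerate symmetric bilinear form and a self-adjoint operator $T$. Let $Q_d$ be $K^d$ with the split form: $\langle e_i,e_j\rangle$ is 1 if $i+j=d+1$, and 0 otherwise.

For $g\in K[x]$ monic and separable of degree $d$, and $h$ prime to $g$, define the pair
$$[g;h]=K[x]/(g),\qquad\langle a,b\rangle=\operatorname{Tr}(hab/g'),\qquad T=\text{multiplication by }x.$$
Up to isomorphism it depends only on the square class of $h$ modulo $g$.

By Euler's formula, the form on $[g;1]$ is the coefficient of $x^{d-1}$ in $ab\bmod g$. So the Gram matrix of $1,x,\dots,x^{d-1}$ has zeros above the antidiagonal and ones on it. A triangular change of basis, polynomial in the coefficients of $g$, identifies this form with $Q_d$.

If $h$ is also monic and separable, then $(gh)'\equiv g'h\pmod g$. The Chinese remainder theorem therefore gives
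$$[gh;1]\cong[g;h]\perp[h;g].$$

Let $f\in B(K)$. Call $u\in K[x]$ *admissible* if it is monic, separable and prime to $xf$, and $xf$ is a square modulo $u$. In that case $[u;f]\cong[u;x]$, and hence
$$\boxed{[f;u]\perp[xu;1]\ \cong\ [fu;1]\perp[x;u(0)].}\tag{1}$$
Indeed, both sides are $[f;u]\perp[u;x]\perp[x;u]$.

Over $\mathbb Q_p$, call a pair *integral* if it has a self-dual $\mathbb Z_p$-lattice stable under $4T$.

**Lemma 4.** If $W_1\perp W_2$ and $W_2$ are integral, then so is $W_1$.

*Proof.* Let $W_2^-$ be $W_2$ with its form negated. Choose a self-dual $4T$-stable lattice $\Lambda$ in $W_1\perp W_2\perp W_2^-$. The diagonal $\Delta\subset W_2\perp W_2^-$ is isotropic and $T$-stable, and $\Delta^\perp/\Delta\cong W_1$. So $(\Lambda\cap\Delta^\perp)/(\Lambda\cap\Delta)$ is a $4T$-stable lattice in $W_1$.

This lattice is self-dual. Indeed, $\Lambda\cap\Delta^\perp$ is a direct summand of $\Lambda$, so each integral linear form on it is $\langle\lambda,\cdot\rangle$ for some $\lambda\in\Lambda$. That form kills $\Lambda\cap\Delta$ exactly when $\lambda\in\Delta^\perp$. ∎

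**Proposition 5.** Let $u$ be admissible of even degree, with $u(0)$ a square.

(a) The form on $[f;u]$ is isometric to $Q_N$.

(b) If $K=\mathbb Q_p$ and $f\in\mathbb Z_p[x]$, then $[f;u]$ is integral.

*Proof.* (a) Let $\deg u=2l$. On the underlying forms, (1) reads $[f;u]\perp Q_{2l+1}\cong Q_{N+2l}\perp Q_1$. Apply Witt cancellation.

(b) Write $u=u_0u_1$, where $u_0$ collects the roots $a$ with $|4a|_p\le1$ and $u_1$ collects the rest. Both factors are admissible.

We first remove $u_1$. Its roots satisfy $|af(a)|_p=|a|_p^{N+1}$, and the product of the $af(a)$ is the norm of a square. Since $N+1$ is odd, $u_1(0)$ has even valuation. Hence so does $u_0(0)$. For each root $\theta$ of $f$,
$$u_1(\theta)/u_1(0)=\prod_{u_1(a)=0}(1-\theta/a)$$
is at distance less than $|4|_p$ from 1, so it is a square in $\mathbb Q_p(\theta)$. Thus $[f;u]$ is $[f;u_0]$ with its form scaled by a unit, and it suffices to treat $[f;u_0]$.

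The pair $[x;u_0(0)]$ is integral because $u_0(0)$ has even valuation. For $g=xu_0$ or $g=fu_0$, the element $4x$ of $K[x]/(g)$ is integral over $\mathbb Z_p$. Euler's formula, applied to $4x$, shows that $2^{1-\deg g}\mathbb Z_p[4x]$ is self-dual in $[g;1]$. So three of the four terms of (1) for $u_0$ are integral, and Lemma 4 gives the fourth. ∎

## 3. Selmer elements as orbits

Let $\mathrm O$ be the orthogonal group of $Q_N$, and let $G=\mathrm{SO}/\{\pm1\}$. These groups act by conjugation on the space $V$ of self-adjoint operators on $Q_N$. The $D$ coordinates on $V$ are $b_{ij}=\langle e_i,Te_j\rangle$ for $i\le j$. Write $f_T$ for the characteristic polynomial of $T$. Put $V^\circ=\{T:f_T\in B\}$ and $V_f=\{T:f_T=f\}$. The pair $[f;1]$ gives a point $T_f\in V_f$ that depends polynomially on $f$.

Let $\Theta$ be the set of roots of $f$. Over $\bar K$, each $T\in V_f$ has an orthonormal eigenbasis indexed by $\Theta$, unique up to signs. So $G(\bar K)$ acts transitively on $V_f(\bar K)$, and the stabiliser of $T_f$ in $\mathrm O$ is $\mu_2^\Theta$.

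The classes $(\theta,0)-\infty$, for $\theta\in\Theta$, form a basis of $J[2]$. Their sum generates $M$, and distinct ones have Weil pairing $-1$. Pairing with them gives identifications
$$J[2]=\mu_2^\Theta,\qquad M^\perp=\mu_2^\Theta\cap\mathrm{SO},\qquad M=\{\pm1\}.$$
Thus the stabiliser of $T_f$ in $G$ is $E_f:=M^\perp/M=A[\phi]$. As $E_f$ is abelian, it is the stabiliser of every point of $V_f(K)$. Sending $g\cdot T_f$ to the cocycle $g^{-1}\sigma(g)$ gives the usual bijection
$$G(K)\backslash V_f(K)\cong\ker\big(H^1(K,E_f)\to H^1(K,G)\big).$$
Call $T$ *soluble* if its class lies in $\delta_\phi(A^\vee(K))$.

We use the classical description of 2-descent [Sch]. Put $L=K[x]/(f)$. Each point of $J(K)$ is represented by a $K$-rational divisor $\sum n_PP$ of degree 0 avoiding the Weierstrass points. Its image under $\delta_2$ in $H^1(K,\mu_2^\Theta)=L^\times/L^{\times2}$ is $\prod(x-x(P))^{n_P}$.

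Let $u\in K[x]$ be the monic squarefree part of this rational function. It has even degree and represents the same class. It is admissible: if $af(a)$ is not a square in $K(a)$, the two points above $a$ are conjugate, so $x-a$ has even exponent. Moreover,
$$\operatorname{Nm}_{L/K}(u)=\prod_{u(a)=0}f(a)\equiv\prod_{u(a)=0}a=u(0)\pmod{K^{\times2}}.\tag{2}$$

**Proposition 6.** Every class in $\delta_\phi(A^\vee(K))$ comes from an orbit. For each place $v$ of $\mathbb Q$, there is a compact set $\Omega_v\subset V(\mathbb Q_v)$ meeting every soluble orbit with all $|a_i|_v\le1$. For odd $p$ we may take $\Omega_p=V(\mathbb Z_p)$.

*Proof.* Let $P\in A^\vee(K)$, and let $\xi$ be a cocycle representing $\delta_\psi(P)\in H^1(K,M^\perp)$. Its image in $H^1(K,E_f)$ is $\delta_\phi(P)$. Its image in $H^1(K,J[2])$ is $\delta_2(\phi_M^\vee P)$, so $\xi_\sigma=\sigma(\sqrt u)/\sqrt u$ for some $u$ as above. The norm kills $M^\perp$, so $u(0)$ is a square by (2).

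Proposition 5(a) gives a $K$-isometry $\iota:[f;u]\to Q_N$. Multiplication by $1/\sqrt u$ is a $\bar K$-isometry $[f;1]\to[f;u]$. Their composite $g\in\mathrm O(\bar K)$ satisfies $g^{-1}\sigma(g)=\xi_\sigma$. After changing $\iota$ by a reflection if necessary, $\det g=1$. Then $T=g\cdot T_f$ is rational, has class $\delta_\phi(P)$, and satisfies $(Q_N,T)\cong[f;u]$.

Over $\mathbb Q_p$, Proposition 5(b) shows that $4T$ preserves a self-dual lattice. The self-dual lattices in $Q_N$ form one $\mathrm O(\mathbb Q_p)$-orbit for odd $p$, and finitely many for $p=2$ [OM, §§92–93]. The same holds for $\mathrm{SO}$, since $\mathrm O(\mathbb Z)$ contains a reflection. This gives $\Omega_p$.

Over $\mathbb R$, the pair $(Q_N,T)$ is an orthogonal sum of lines and of planes $(\mathbb C,\operatorname{Re}(zw))$. On each summand $T$ is multiplication by a root $\theta$, and $|\theta|\le2$. So $T$ has bounded entries in an orthogonal basis with norms $\pm1$. Up to order and signs, $\mathrm{SO}(\mathbb R)$ carries this basis to a fixed one. This gives $\Omega_\infty$. ∎

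Since $G$ is adjoint, $H^1(\mathbb Q,G)\to\prod_vH^1(\mathbb Q_v,G)$ is injective [PR, Theorem 6.22]. Hence **$\mathrm{Sel}_\phi A$ is in bijection with the $G(\mathbb Q)$-orbits in $V_f(\mathbb Q)$ that are soluble over every $\mathbb Q_v$.**

We also use Tate's local theorems [Mi, I.2–3]. Let $\lambda$ be an isogeny over $\mathbb Q_v$, with $E=\ker\lambda$ and $E^*=\ker\lambda^\vee$. The images of $\delta_\lambda$ and $\delta_{\lambda^\vee}$ are exact annihilators under local duality, and
$$\#H^1(\mathbb Q_v,E)=\#E(\mathbb Q_v)\,\#E^*(\mathbb Q_v)/|\#E|_v.$$

**Lemma 7.** The number of soluble orbits in $V_f(\mathbb Q_v)$ is $\#E_f(\mathbb Q_v)/|2^{n-1}|_v$. Solubility is locally constant on $V^\circ(\mathbb Q_v)$.

*Proof.* Dualising $\phi_M^\vee\phi\phi_M=2$ gives $\phi^\vee=\phi$. So the image of $\delta_\phi$ has order $\#H^1(\mathbb Q_v,E_f)^{1/2}$. As $\#E_f=4^{n-1}$, the first claim follows from Proposition 6.

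As $T$ varies, the $E_f$-torsors $\{g:g\cdot T_f=T\}$, with $f=f_T$, push out to a family of $A$-torsors $\mathcal Z\to V^\circ$. A point is soluble exactly when its fibre has a $\mathbb Q_v$-point. This morphism is smooth and proper, so its image on $\mathbb Q_v$-points is open and closed. ∎

## 4. Counting the orbits

### 4.1. The cusp

Call $T\in V(\mathbb Q)$ *reducible* if some nonzero $w\in\mathbb Q^N$ satisfies $\langle w,T^iw\rangle=0$ for $0\le i\le N-2$.

**Lemma 8.** The orbits counted by $\nu(f)$ contain no reducible points.

*Proof.* Let $T\in V_f(\mathbb Q)$ be reducible. In an orthonormal eigenbasis, $\sum_\theta w_\theta^2\theta^i=0$ for $i\le N-2$. By Vandermonde and Euler, $w_\theta^2=c/f'(\theta)$, where $c=\langle w,T^{N-1}w\rangle\in\mathbb Q^\times$. So $h\mapsto h(T)w$ identifies $[f;c]$ with $(Q_N,T)$.

Thus $T$ is conjugate to $T_f$ by a rational similitude, which defines a rational point of $\mathrm O/\{\pm1\}$. The class of $T$ therefore dies in $H^1(\mathbb Q,J[2]/M)$. So it is the Kummer image of an element of $J[2]/M^\perp=A^\vee[\phi_M^\vee]$. ∎

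Let $\mathcal T$ be the set of $t=\operatorname{diag}(t_1,\dots,t_N)$ with $t_i>0$, $t_it_{N+1-i}=1$ and
$$t_1\ge\dots\ge t_{n-1}\ge\max(t_n,t_{n+1}).$$
The positive roots of $G$ are the products $t_it_j$ with $i<j$ and $i+j\le N$. They are at least 1 on $\mathcal T$. Let $R(t)$ be their product. Since $|\log t_i|\le\log t_1$, we have $\int_{\mathcal T}t_1^{-\varepsilon}\,d^\times t<\infty$ for every $\varepsilon>0$.

**Lemma 9.** For $t\in\mathcal T$ and $Y\ge1$, the number of irreducible $T\in V(\mathbb Z)$ with all $|b_{ij}|\le Y/(t_it_j)$ is $\ll Y^DR(t)\,t_1^{-1/n}$.

*Proof.* Swapping $e_n$ and $e_{n+1}$ if necessary, assume $t_1\ge\dots\ge t_N$. Suppose the box contains an irreducible $T$. We claim that
$$t_j/t_{j+1}=t_jt_{N-j}\le Y\quad(1\le j<N),\qquad t_{n-1}t_n\le Y.\tag{3}$$
Put $F_j=\operatorname{span}(e_1,\dots,e_j)$, so that $F_j^\perp=F_{N-j}$. If the first inequality fails, then by symmetry it fails for some $j\le n$. Then $T$ preserves the isotropic space $F_j$, and $w=e_1$ makes $T$ reducible.

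If the second fails, then $TF_{n-1}\subset F_n$. Impose on $w\in F_n$ the conditions $T^iw\in F_{n-1}$ for $i=0,\dots,n-2$ in turn. Each is one linear condition, so some $w\ne0$ has $w,\dots,T^{n-1}w\in F_n$. Again $T$ is reducible. This proves (3).

Since $\prod_{i\le j}t_it_j=1$, the number of integer points in the box is
$$\ll\prod_{i\le j}\max\Big(1,\frac Y{t_it_j}\Big)=Y^D\prod_{i\le j}m_{ij},\qquad m_{ij}=\max\Big(1,\frac{t_it_j}Y\Big).$$
By (3), $m_{ij}=1$ if $i+j\ge N$, and $m_{ij}\le t_it_{j+1}$ if $i+j<N$. These bounds $t_it_{j+1}$ are exactly the positive roots, each occurring once. Hence $\prod m_{ij}\le R(t)$.

We now improve two factors. We have just bounded $m_{1,n-1}m_{1,n}$ by $t_1t_n\cdot t_1t_{n+1}=t_1^2$. But (3) gives $m_{1,n-1}\le t_1/t_n$ and $t_1\le Y^n$, so
$$m_{1,n-1}m_{1,n}\le\max(t_1,\,t_1^2/Y)\le t_1^{2-1/n}.\qquad∎$$

### 4.2. Measures

Let $\eta$ be a nonzero invariant top form on $G$ over $\mathbb Q$. It induces a top form on each fibre $V_f$. Write $dT$ and $df$ for the coordinate volume forms. The ratio $dT/(\eta\wedge df)$ is $G$-invariant, and we claim it is constant.

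Work in a fixed orthonormal basis over $\bar{\mathbb Q}$, at $T=\operatorname{diag}(\theta_i)$. The derivative of the action sends a skew matrix $(s_{ij})$ to $((\theta_j-\theta_i)s_{ij})$. Its determinant is the Vandermonde determinant, which up to sign is also the Jacobian of $(\theta_i)\mapsto f$. The two cancel, proving the claim.

Scale $\eta$ so that the ratio is 1, and put $dg=|\eta|_v$. For $\Phi\ge0$ write $I(\Phi,T)=\int_{G(\mathbb Q_v)}\Phi(g^{-1}\cdot T)\,dg$. Integration along the fibres gives
$$\int_{V(\mathbb Q_v)}\Phi\,dT=\int_{B(\mathbb Q_v)}\frac1{\#E_f(\mathbb Q_v)}\sum_{T\in G(\mathbb Q_v)\backslash V_f(\mathbb Q_v)}I(\Phi,T)\,df.\tag{4}$$

We need two classical facts about the split adjoint group $G$.

- *Tamagawa number* [Lan, On]. The product $\prod_p\operatorname{vol}G(\mathbb Z_p)$ converges. The volume of $G(\mathbb Q)\backslash G(\mathbb A)$ is 4, the order of the fundamental group.
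- *Reduction theory* [Go]. There is a fundamental domain $\mathfrak F$ for $G(\mathbb Q)\backslash G(\mathbb A)$ whose elements can be written $g=tk$, with $t\in\mathcal T$ and $k$ in a fixed compact subset of $G(\mathbb A)$. The image of $dg$ under $g\mapsto t$ is $\ll R(t)^{-1}d^\times t$.

### 4.3. Proof of Theorem 1

It suffices to treat $f$ in one residue class modulo a fixed integer, and we restrict $\mathcal F(X)$ accordingly. Let $\Sigma_p\subset\mathbb Z_p^N$ be the closure of this class, and let $\Sigma_\infty=(-1,1)^N$. Then
$$\#\mathcal F(X)\sim X^D\prod_v\operatorname{vol}\Sigma_v.$$
Call $T\in V^\circ(\mathbb Q_v)$ *relevant* if it is soluble and $f_T\in\Sigma_v$. Fix a finite set of places $S$ containing 2 and $\infty$.

*Test functions.* For $v\in S$, choose a compact neighbourhood $U$ of 1 in $G(\mathbb Q_v)$. Choose a continuous, compactly supported $\beta\ge0$ on $V(\mathbb Q_v)$ that equals 1 on $U\cdot\Omega_v$. The action on $V^\circ$ is proper, since $G\times V^\circ\to V^\circ\times_BV^\circ$ is finite. So $I(\beta,\cdot)$ is finite and continuous on $V^\circ(\mathbb Q_v)$. By Proposition 6, it is at least $\operatorname{vol}U$ at relevant points.

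Put $\Phi_v=\beta/I(\beta,\cdot)$ at relevant points, and $\Phi_v=0$ elsewhere. This function is bounded and compactly supported. By Lemma 7 it is continuous outside a null set. We have $I(\Phi_v,T)=1$ for relevant $T$, so (4) and Lemma 7 give
$$\int\Phi_v=\operatorname{vol}(\Sigma_v)/|2^{n-1}|_v.$$

For $p\notin S$, put $\Phi_p=\mathbf 1_{V(\mathbb Z_p)}/\operatorname{vol}G(\mathbb Z_p)$. By Proposition 6, $I(\Phi_p,T)\ge1$ for relevant $T$.

On $V(\mathbb A)$ define $\Psi_X(T)=\Phi_\infty(T_\infty/X)\prod_p\Phi_p(T_p)$. The factors $|2^{n-1}|_v$ at 2 and $\infty$ cancel, so
$$\int\Psi_1=\prod_{v\in S}\operatorname{vol}\Sigma_v\prod_{p\notin S}\operatorname{vol}G(\mathbb Z_p)^{-1}.\tag{5}$$

*Unfolding.* Real solubility is locally constant, so it is preserved by $T\mapsto T/X$. Hence $\int_{G(\mathbb A)}\Psi_X(g^{-1}\cdot T)\,dg\ge1$ whenever $T$ represents a Selmer element of some $f\in\mathcal F(X)$. Sum this over the orbits counted by $\nu$, and split $G(\mathbb A)$ into translates of $\mathfrak F$. By Lemma 8,
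$$\sum_{f\in\mathcal F(X)}\nu(f)\le\int_{\mathfrak F}\mathcal N_X(g)\,dg,\qquad\mathcal N_X(g)=\sum_{\substack{T\in V^\circ(\mathbb Q)\\ \text{irreducible}}}\#E_{f_T}(\mathbb Q)\,\Psi_X(g^{-1}\cdot T).\tag{6}$$

*Domination.* Let $g=tk\in\mathfrak F$. By compactness, the $T$ contributing to $\mathcal N_X(g)$ have a fixed common denominator and satisfy $|b_{ij}|\ll X/(t_it_j)$. Lemma 9 gives, uniformly for $X\ge1$,
$$X^{-D}\mathcal N_X(g)\ll R(t)\,t_1^{-1/n}.\tag{7}$$
The right side is integrable on $\mathfrak F$.

*Pointwise limit.* Fix $g$. The expression $X^{-D}\sum_{T\in V(\mathbb Q)}\Psi_X(g^{-1}\cdot T)$ is a Riemann sum, and it tends to $\int\Psi_1$.

The bounded weights $\#E_{f_T}(\mathbb Q)$ do not affect this limit. Indeed, $E_f$ is the set of unordered partitions of $\Theta$ into two parts of even size. So $E_f(\mathbb Q)=0$ when $f$ has Galois group $S_N$. The generic $f_T$ has this Galois group, because every $f$ occurs. By Hilbert's irreducibility theorem [Se, Chapters 9 and 13], so does $f_T$ for all but $o(X^D)$ of the points of a fixed lattice in a ball of radius $O(X)$. Thus $\limsup X^{-D}\mathcal N_X(g)\le\int\Psi_1$.

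By (6), (7) and Fatou's lemma,
$$\limsup_{X\to\infty}X^{-D}\sum_{f\in\mathcal F(X)}\nu(f)\le4\int\Psi_1.$$
As $S$ grows, (5) tends to $\prod_v\operatorname{vol}\Sigma_v$. So $\limsup\operatorname{Avg}\nu\le4$. Since $\#\mathrm{Sel}_\phi A\le2+\nu(f)$, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

The norm identifies $A^\vee[\phi_M^\vee]=J[2]/M^\perp$ with $\mu_2$. By (2), the Kummer map of $\phi_M^\vee$ is therefore
$$\sum n_PP\longmapsto u(0)\equiv\prod x(P)^{n_P}.$$
Let $\mathcal L_v\subset\mathbb Q_v^\times/\mathbb Q_v^{\times2}$ be its local image.

Fix a large $p_0=p_0(n)$. Call $p$ *exceptional* if $p\le p_0$ or $f$ is a square in $\mathbb F_p[x]$. Let $s(f)$ be the number of exceptional primes. Let $\omega(a)$ be the number of primes dividing $a$, and $r(a)$ the number dividing it to odd order.

**Lemma 10.** We have
$$\#\mathrm{Sel}_{\phi_M^\vee}\le2^{1+\omega(f(0))},\qquad\#\mathrm{Sel}_{\phi_M}\le2^{1+s(f)},$$
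and $\#\mathrm{Sel}_\lambda\gg2^{r(f(0))-2s(f)}$ for $\lambda=\phi_M^\vee$ and $\lambda=\psi^\vee$.

*Proof.* Suppose $p\nmid f(0)$, and let $a$ be a root of $u$. The square $af(a)\in\mathbb Q_p(a)$ has valuation $\operatorname{ord}a$ if $\operatorname{ord}a>0$, and $(N+1)\operatorname{ord}a$ if $\operatorname{ord}a<0$. So $\operatorname{ord}a$ is even. Taking norms, every class in $\mathcal L_p$ has even valuation. This gives the first bound.

Now let $p$ be nonexceptional, and let $\chi$ be the Legendre symbol. Weil's bound says that $|\sum_a\chi(g(a))|\le(\deg g)\sqrt p$ for every monic nonsquare $g\in\mathbb F_p[x]$. Applying it to $x$, $f$ and $xf$ gives, for $\epsilon=\pm1$,
$$\sum_{a\in\mathbb F_p}\big(1+\epsilon\chi(a)\big)\big(1+\epsilon\chi(f(a))\big)=p+O(\sqrt p).$$
So some $a$ has $\chi(a)=\chi(f(a))=\epsilon$, and it lifts to a point $P_\epsilon\in C(\mathbb Q_p)$. There is also a point $P\in C(\mathbb Q_p)$ with $x(P)=p^2f(0)$. The divisors $P_{-1}-P_1$ and $P-P_1$ show that $\mathcal L_p$ contains all units and $f(0)$.

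By local duality, the local condition for $\phi_M$ is the annihilator of $\mathcal L_p$ under the Hilbert symbol. It therefore consists of classes of even valuation. This gives the second bound.

For the lower bounds we use, as do [Ol] and [KS], the Greenberg–Wiles formula [NSW, 8.7.9]:
$$\frac{\#\mathrm{Sel}_\lambda}{\#\mathrm{Sel}_{\lambda^\vee}}=\frac{\#(\ker\lambda)(\mathbb Q)}{\#(\ker\lambda^\vee)(\mathbb Q)}\prod_vc_v(\lambda).$$
Here $c_v(\lambda)=\#\operatorname{coker}\lambda/\#\ker\lambda$ on $\mathbb Q_v$-points, which is multiplicative under composition. By Lemma 7, $\prod_vc_v(\phi)=1$. So for both choices of $\lambda$ the product equals $\prod_v(\#\mathcal L_v/2)$. Each factor is at least $1/2$. At a nonexceptional prime it is at least 1, and it equals 2 if $\operatorname{ord}_pf(0)$ is odd. ∎

Let $X$ be large and let $a$ be an integer with $0<|a|<X^N$. Uniformly in $a$, there are $\asymp X^{D-N}$ polynomials $f\in\mathcal F(X)$ with $f(0)=a$. This is because $x^N+a$ is separable, so the discriminant is a nonzero polynomial in the other coefficients.

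**Lemma 11.** For fixed $z\ge1$, the mean of $z^{s(f)}$ over these $f$ is $\ll_z1$, and the mean of $z^{-s(f)}$ is $\gg_z1$, uniformly in $a$.

*Proof.* Let $p_1<\dots<p_l$ be the primes modulo which $f$ is a square. They divide the discriminant, so their product is at most $X^k$ with $k=N^2$. Hence $d=p_1\cdots p_{\lfloor l/k\rfloor}$ satisfies $d\le X$ and $s(f)\le k\omega(d)+O(1)$.

Modulo $p$, at most $2p^{n-1}$ of the $p^{2n-1}$ monic polynomials of degree $N$ with constant term $a$ are squares. So a given squarefree $d\le X$ arises for a proportion $\ll2^{\omega(d)}d^{-n}$ of our $f$. The first mean is therefore $\ll\sum_d(2z^k)^{\omega(d)}d^{-n}$, which converges since $n\ge2$. The second claim follows by Cauchy–Schwarz. ∎

For fixed $z\ge1$, the Selberg–Delange theorem [Te, II.5] gives
$$\sum_{1\le a\le Y}z^{\omega(a)}\asymp\sum_{1\le a\le Y}z^{r(a)}\asymp Y(\log Y)^{z-1}.$$
Raise the bounds of Lemma 10 to the power $\kappa$. Average first with $f(0)$ fixed, using Lemma 11, and then over $f(0)$, taking $z=2^\kappa$ above. Together with $\#\mathrm{Sel}_{\phi_M}\ge1$, this proves Theorem 2. ∎

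## 6. Proof of Theorem 3

The exact sequence $\mathrm{Sel}_\phi\to\mathrm{Sel}_{\psi^\vee}\to\mathrm{Sel}_{\phi_M^\vee}$ and Lemma 10 give
$$\#\mathrm{Sel}_{\psi^\vee}A\ll(2+\nu(f))\,2^{\omega(f(0))}.\tag{8}$$
Put $Z=X^{1/(8n)}$ and $\rho(d)=\prod_{p\mid d}(p-1)^{-1}$. We claim that, for squarefree $d\le Z$,
$$\sum_{f\in\mathcal F(X),\ d\mid f(0)}(2+\nu(f))\ll\rho(d)X^D.\tag{9}$$
This is clear for the term 2. For $\nu$, use (6), keeping only those $T$ with $d\mid\det T$. By (7), the region $t_1>X^{1/4}$ contributes $\ll X^D/Z\le\rho(d)X^D$.

In the remaining region, clear the fixed denominator. We are then counting integral symmetric matrices that are singular modulo each $p\mid d$, in a box of volume $O(X^D)$ whose sides are all $\gg X^{1/2}\ge d$. Vanishing on a given line of $\mathbb F_p^N$ imposes $N$ independent conditions on a symmetric matrix. So the proportion of singular ones is at most $p^{-N}(p^N-1)/(p-1)<1/(p-1)$. As $\mathfrak F$ has finite volume, (9) follows.

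We finish with a version of Erdős's divisor argument [Er] (compare [CKPS]). Write $X^N=Z^k$. The number $2^{\omega(f(0))}$ counts the squarefree divisors $q$ of $f(0)$. List the primes of $q$ in increasing order, and let $d$ be the longest initial product that is at most $Z$. Let $P^+(d)$ be the largest prime factor of $d$, with $P^+(1)=1$. Define the integer $j\ge1$ by
$$Z^{1/(j+1)}<\max(P^+(d),Z/d)\le Z^{1/j}.$$
Every prime of $q/d$ exceeds this maximum, and $f(0)$ has at most $k(j+1)$ such prime factors. So at most $2^{k(j+1)}$ divisors $q$ give the same $d$. With $y_j=Z^{1/j}$, (8) and (9) yield
$$\operatorname{Avg}\#\mathrm{Sel}_{\psi^\vee}A\ll\sum_{j\ge1}2^{kj}\sum_{\substack{d\ge y_j^{j-1}\text{ squarefree}\\P^+(d)\le y_j}}\rho(d).$$

For each $j$, choose $\sigma>0$ with $y_j^\sigma=4^k$. Then $p^\sigma=1+O(\log p/\log y_j)$ for $p\le y_j$. By Rankin's trick and Mertens' estimates, the inner sum is at most
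$$4^{-k(j-1)}\prod_{p\le y_j}\Big(1+\frac{p^\sigma}{p-1}\Big)\ll4^{-kj}\log X.$$
Summing over $j$ proves Theorem 3. ∎

## References

- [BG] M. Bhargava, B. Gross, *The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point*, arXiv:1208.1007.
- [BS] M. Bhargava, A. Shankar, *Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves*, Ann. of Math. 181 (2015).
- [BSW] M. Bhargava, A. Shankar, X. Wang, *Geometry-of-numbers methods over global fields II: Coregular representations*, arXiv:2604.16978.
- [BT] E. Bayer-Fluckiger, L. Taelman, *Automorphisms of even unimodular lattices and equivariant Witt groups*, J. Eur. Math. Soc. 22 (2020).
- [CKPS] S. Chan, P. Koymans, C. Pagano, E. Sofos, *Averages of multiplicative functions along equidistributed sequences*, arXiv:2402.08710.
- [Er] P. Erdős, *On the sum $\sum_{k=1}^x d(f(k))$*, J. London Math. Soc. 27 (1952).
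- [Go] R. Godement, *Domaines fondamentaux des groupes arithmétiques*, Séminaire Bourbaki, exposé 257.
- [KS] P. Koymans, A. Smith, *Tamagawa ratios and unbounded Selmer moments*, arXiv:2606.31649.
- [Lag] J. Laga, *Graded Lie algebras, compactified Jacobians and arithmetic statistics*, arXiv:2204.02048.
- [Lan] R. Langlands, *The volume of the fundamental domain for some arithmetical subgroups of Chevalley groups*, Proc. Sympos. Pure Math. 9 (1966).
- [Mi] J. Milne, *Arithmetic Duality Theorems*, 2nd ed.
- [NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed.
- [Ol] M. Oller, *Arithmetic statistics of isogeny Selmer groups associated to hyperelliptic curves*, arXiv:2606.06327.
- [OM] O. T. O'Meara, *Introduction to Quadratic Forms*.
- [On] T. Ono, *On the relative theory of Tamagawa numbers*, Ann. of Math. 82 (1965).
- [Po] B. Poonen, *Average rank of elliptic curves*, Séminaire Bourbaki, arXiv:1203.0809.
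- [PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*.
- [Sch] E. Schaefer, *2-descent on the Jacobians of hyperelliptic curves*, J. Number Theory 51 (1995).
- [Se] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*.
- [SW] A. Shankar, X. Wang, *Average size of the 2-Selmer group of Jacobians of monic even hyperelliptic curves*, arXiv:1307.3531.
- [Te] G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*.
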